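\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\ccN}{\mathcal{N}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\divisor}{div}

\title{Abelian varieties in toric varieties\\ of twice their dimension}
\author{Claude}
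\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An abelian variety of dimension $g$ in $\PP^{2g}$ is a plane cubic or a Horrocks--Mumford surface.
We replace the projective space with an arbitrary smooth toric variety of dimension $2g$,
and classify all embeddings of abelian varieties of Picard number one.
For $g\ge 3$ there are none.
For $g=2$ the only new ones are quotients of Horrocks--Mumford surfaces by a group of order five.
We also exclude all simple abelian varieties of dimension at least $24$,
and show that in general even singular toric varieties of dimension $2g$ do not suffice.
\end{abstract}

\medskip
{\footnotesize
\noindent\textbf{keywords:}
abelian variety, toric variety, Cox coordinates, double point formula, van Kampen--Flores theorem.}

\section{Introduction}

A smooth projective variety of dimension $g$ can always be embedded in $\PP^{2g+1}$.
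One further projection usually creates double points, so subvarieties of $\PP^{2g}$ are special.
For abelian varieties Van de Ven \cite{VdV} made this precise:
an embedding in $\PP^{2g}$ is possible only when $g\le 2$.
If $g=1$, we get plane cubics.
If $g=2$, we get the surfaces with a polarisation of type $(1,5)$ studied by Horrocks and Mumford \cite{HM}.
We call any abelian surface in $\PP^4$ a \emph{Horrocks--Mumford surface}.

Toric varieties offer much more room, since there are infinitely many of them in each dimension $2g$.
This leads to the problem of finding the abelian $g$-folds in smooth toric $2g$-folds.
For products of projective spaces it was investigated by Hulek \cite{Hul}, Lange \cite{Lan},
Birkenhake, and Bauer and Szemberg, see the introduction of \cite{San}.
Sankaran \cite{San} considered toric fourfolds of Picard number at most two,
and found a new family of abelian surfaces in one of them.

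Here we solve the problem for abelian varieties of Picard number one,
in every dimension and with no restriction on the smooth toric variety.
This covers a very general abelian variety of each polarisation type.
Let the group $\mu_5$ of fifth roots of unity act on $\PP^4$ by
\[
  \zeta\cdot(x_0:x_1:x_2:x_3:x_4)=(x_0:\zeta x_1:\zeta^2x_2:\zeta^3x_3:\zeta^4x_4).
\]
The quotient $\PP^4/\mu_5$ is a toric variety with five singular points.

\begin{thm}\label{thm_main}
  Let $A$ be a complex abelian variety of dimension $g\ge2$,
  embedded in a smooth toric variety $Y$ of dimension at most $2g$.
  Assume that the image of $\Pic(Y)$ in the N\'eron--Severi group $\NS(A)$ is cyclic.
  Then $g=2$, and $A$ has a torus invariant open neighbourhood in $Y$
  isomorphic to an invariant open subset of $\PP^4$ or of $\PP^4/\mu_5$.
  In the first case $A$ is a Horrocks--Mumford surface.
  In the second case $A$ is a principally polarised quotient of such a surface by $\mu_5$.
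\end{thm}

For $Y=\PP^{2g}$ this is the theorem of Van de Ven.
Both cases occur, and we obtain:

\begin{cor}\label{cor_main}
  Let $A$ be an abelian variety of dimension $g\ge 2$ and Picard number one.
  The least dimension of a smooth toric variety containing $A$ is $4$
  if $g=2$ and the ample generator of $\NS(A)$ has type $(1,1)$ or $(1,5)$.
  In all other cases it is $2g+1$.
\end{cor}

For simple abelian varieties of any Picard number we prove a less precise statement,
part of which also allows singularities.

\begin{thm}\label{thm_simple}
  Let $A$ be a simple abelian variety of dimension $g\ge 2$,
  embedded in a toric variety $Y$ of dimension at most $2g$.
  \begin{enumerate}
    \item[(a)] If $Y$ is smooth, then $g\le 23$.
    \item[(b)] For any $Y$, there is an ample line bundle $L$ on $A$ with $L^g\le (2g^2+2g)^g$.
  \end{enumerate}
\end{thm}

By (b), a very general abelian variety of type $(1,\dots,1,k)$ with $k$ large lies in no toric variety of dimension $2g$.
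Thus for each $g\ge2$ the bound $2g+1$ stays optimal when all toric varieties are allowed.
We do not classify the embeddings for which $\Pic(Y)\to\NS(A)$ has rank at least two.
They exist for every $g\ge 2$, as products of plane cubics show.
Whether a simple abelian variety with $3\le g\le 23$ has such an embedding in a smooth toric $2g$-fold remains open.

Besides the articles above, the closest work is that of Kajiwara \cite{Kaj} and Sato \cite{Sat}
on abelian surfaces in further toric fourfolds, in particular the Fano ones.
Fuentes Garc\'ia \cite{FG} treated quadrics.
We start, as Van de Ven and Sankaran do, from the self-intersection formula and the Riemann--Roch theorem.
The difficulty is to control the self-intersection of $A$ without knowing the fan of $Y$, and we use two tools for this.
The first is the displacement rule of Fulton and Sturmfels \cite{FS},
which we combine with the van Kampen--Flores theorem.
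The second is a map $\PP^g\to Y$, written in Cox coordinates, whose class is proportional to that of $A$.
Its number of double points is a non-negative integer, and this leaves very few numerical possibilities.

The two tools are developed in Sections~\ref{sec_crossings} and~\ref{sec_comparison}.
Theorem~\ref{thm_simple} does not need the second one and is proved in Section~\ref{sec_simple}.
The proofs of Theorem~\ref{thm_main} and Corollary~\ref{cor_main} are completed in Section~\ref{sec_classification}.

\section{Preliminaries}\label{sec_prelim}

The base field is $\CC$. Toric varieties are normal and separated, and embeddings are closed.
We refer to \cite{CLS} for toric geometry and to \cite{BL} for abelian varieties.
An ample line bundle $L$ on an abelian variety of dimension $g$ has $h^0(L)=L^g/g!$.
An effective divisor which is not ample is invariant under an abelian subvariety of positive dimension.

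Let $A$ be an abelian variety of dimension $g\ge 2$ in a smooth toric variety $Y$ with $\dim Y\le 2g$.
We replace $Y$ with the smallest orbit closure containing $A$, so that $A$ meets the open torus.
Then we replace $Y$ with a smooth toric completion.
The following notation is in force until the end of the article, except in \S\ref{sec_singular}.
\begin{itemize}
  \item $T\subset Y$ is the torus, $N$ and $M$ are its lattices of cocharacters and characters, and $\Sigma$ is the fan.
        The function on $T$ given by $u\in M$ is $z^u$.
  \item $v_1,\dots,v_m\in N$ are the primitive generators of those rays of $\Sigma$ whose divisors meet $A$.
        The restrictions of these divisors to $A$ are non-zero effective divisors $D_1,\dots,D_m$.
  \item For $\sigma\subset[m]=\{1,\dots,m\}$ we write $\sigma^c$ for the complement
        and $\cone(\sigma)$ for the cone generated by the $v_i$ with $i\in\sigma$.
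        If $|\sigma|=g$, then $D_\sigma$ is the intersection number $\prod_{i\in\sigma}D_i$.
  \item $Y^\circ\subset Y$ is the complement of the invariant divisors disjoint from $A$.
  \item $\Lambda=\Cl(Y^\circ)$ is the cokernel of $M\to\ZZ^m$, $u\mapsto(\langle u,v_i\rangle)_i$.
        The class of the $i$-th invariant divisor is $\lambda_i\in\Lambda$.
  \item $\ccN$ is the normal bundle of $A$ in $Y$.
\end{itemize}
For every $u\in M$ we have
\begin{equation}\label{equ_divisor}
   \divisor(z^u|_A)=\sum_{i=1}^m\langle u,v_i\rangle D_i .
\end{equation}
The complement of $\sum D_i$ is the affine variety $A\cap T$, so this divisor is ample.
Therefore each $D_i$ is ample under the hypothesis of Theorem~\ref{thm_main},
which is preserved by the above changes of $Y$.
The same is true if $A$ is simple. From now on we assume that
\emph{all the divisors $D_i$ are ample}.

\subsection{The normal bundle}

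\begin{prop}\label{prop_basic}
  In the setting above:
  \begin{enumerate}
    \item[(i)] If $|\sigma|\le g$, then $\cone(\sigma)\in\Sigma$.
               In particular, the $v_i$ with $i\in\sigma$ form a part of a basis of $N$.
    \item[(ii)] $\dim Y=2g$ and $[A]^2=\sum_{|\sigma|=g}D_\sigma>0$.
    \item[(iii)] The $v_i$ span $N_\RR$, and the rank $r=m-2g$ of $\Lambda$ is positive.
  \end{enumerate}
\end{prop}

\begin{proof}
  Any $g$ or fewer ample divisors on $A$ have a common point.
  So the corresponding invariant divisors of $Y$ meet, which gives (i).

  If $u\in M$ is orthogonal to all the $v_i$, then $z^u$ is constant on $A$ by \eqref{equ_divisor}.
  Hence $A\cap T$ lies in a coset of a subtorus of dimension at most $m$, and $m\ge g$.
  Since the tangent bundle of $A$ is trivial,
  \begin{equation}\label{equ_chern}
     c(\ccN)=c(T_Y|_A)=\prod_{i=1}^m(1+D_i).
  \end{equation}
  Thus $c_g(\ccN)=\sum_{|\sigma|=g} D_\sigma>0$, and $\ccN$ has rank at least $g$.
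  So $\dim Y=2g$, and (ii) is the self-intersection formula.

  Suppose $u\ne0$ is orthogonal to all the $v_i$. Then $z^u$ is invertible on $Y^\circ$.
  Its derivative along a suitable vector field of the torus action is a non-zero multiple of $z^u$,
  so $dz^u$ has no zeroes on $Y^\circ$.
  This gives a nowhere vanishing section of $\ccN^\vee$, contrary to $c_g(\ccN)\ne0$.
  Hence the $v_i$ span $N_\RR$.
  Finally, \eqref{equ_divisor} gives a non-trivial relation $\sum (D_i\cdot L^{g-1})v_i=0$ for any ample $L$, so $m>2g$.
\end{proof}

By (iii) we have Cox coordinates $x_1,\dots,x_m$ on $Y^\circ$, see \cite[\S5.1]{CLS}.
That is, let $\widehat Y\subset\CC^m$ be the set of points $x$ with $\cone(\{i: x_i=0\})\in\Sigma$.
The group $H=\Hom(\Lambda,\CC^*)$ acts freely on $\widehat Y$ through the characters $\lambda_i$, and $Y^\circ=\widehat Y/H$.

\begin{defin}
  A \emph{basis} is a subset $B\subset[m]$ with $r$ elements such that
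  the $\lambda_i$ with $i\in B$ generate a subgroup of finite index in $\Lambda$.
  We denote this index by $\ind(B)$.
\end{defin}

\begin{lemma}\label{lem_gale}
  Any $m-g$ of the classes $\lambda_1,\dots,\lambda_m$ generate $\Lambda$.
  A subset $B$ with $r$ elements is a basis if and only if the $v_i$ with $i\in B^c$ are linearly independent,
  and then they generate a sublattice of index $\ind(B)$ in $N$.
\end{lemma}

\begin{proof}
  For $J\subset[m]$, the quotient of $\Lambda$ by the $\lambda_i$ with $i\notin J$ is the cokernel of $M\to\ZZ^J$.
  Apply this with $|J|=g$, using Proposition~\ref{prop_basic}(i), and with $J=B^c$.
\end{proof}

\begin{lemma}\label{lem_independent}
  The class $\lambda_i$ occurs at most $h^0(\ccO_A(D_i))$ times among $\lambda_1,\dots,\lambda_m$.
\end{lemma}

\begin{proof}
  Otherwise a non-zero linear combination of the coordinates of class $\lambda_i$ vanishes on $A$.
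  It defines a divisor $Z\subset Y^\circ$, which is smooth because its preimage in $\widehat Y$ is open in a hyperplane.
  The normal bundle of $A$ in $Z$ has rank $g-1$.
  By \eqref{equ_chern} its total Chern class is $\prod_{j\ne i}(1+D_j)$, whose term of degree $g$ is positive.
  This is a contradiction.
\end{proof}

\subsection{Roots of monomials}

The torsion of $\Lambda$ can be removed by extracting roots of the functions $z^u$.
Let $N'\subset N$ be the sublattice generated by the $v_i$, and let $G=N/N'$.
Let $Y'$ be the toric variety given by the fan of $Y^\circ$ and the lattice $N'$.

\begin{lemma}\label{lem_roots}
  The map $Y'\to Y^\circ$ is an \'etale Galois cover with group $G$, and $\Cl(Y')$ is torsion free.
  The preimage $A'\subset Y'$ of $A$ is connected, hence it is an abelian variety.
\end{lemma}

\begin{proof}
  Each cone of $Y^\circ$ is generated by a part of a basis of $N$ contained in $N'$.
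  So on each affine chart the map is the product of the identity of an affine space and an isogeny of tori with kernel $G$.
  The class group is torsion free because the $v_i$ generate $N'$.

  Each connected component of $A'$ is an abelian variety, on which the pullbacks of the $D_i$ are ample.
  By Proposition~\ref{prop_basic}(ii) it has positive self-intersection in a smooth toric completion of $Y'$.
  Any two components differ by an element of the torus of $Y'$.
  So they have the same class, and they cannot be disjoint.
\end{proof}

\section{Crossings}\label{sec_crossings}

We now compute $[A]^2$ a second time, as a sum of positive terms, and show that the sum has many terms.
Fix a \emph{general} vector $w\in N$.
This means that $w$ avoids finitely many hyperplanes, including all those spanned by some of the $v_i$.

\begin{defin}
  For a basis $B$ write $w=\sum_{i\in B^c}c_iv_i$.
  Let $B^+$ and $B^-$ be the sets of indices with $c_i>0$ and $c_i<0$, so that $B^c=B^+\sqcup B^-$.
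  We say that $B$ is a \emph{crossing} if $|B^+|=|B^-|=g$.
\end{defin}

Any given basis $B$ is a crossing for a suitable general $w$,
and we can prescribe the two halves $B^+$ and $B^-$ of $B^c$.

\begin{prop}\label{prop_displacement}
  $\displaystyle [A]^2=\sum_{B \text{ crossing}}\ind(B)\,D_{B^+}D_{B^-}$.
\end{prop}

\begin{proof}
  For $\alpha\in\Sigma$ let $V(\alpha)$ be the orbit closure and $N_\alpha$ the sublattice generated by $\alpha\cap N$.
  The fan displacement rule \cite{FS} states that
  \[
    [A]^2=\sum_{\alpha,\beta}[N:N_\alpha+N_\beta]\,\bigl([A]\cdot V(\alpha)\bigr)\,\bigl([A]\cdot V(\beta)\bigr),
  \]
  where the sum runs over the pairs of $g$-dimensional cones with $\alpha\cap(\beta+w)\ne\emptyset$.
  A term vanishes unless $\alpha=\cone(\sigma)$ and $\beta=\cone(\tau)$ for some $\sigma,\tau\subset[m]$,
  and then the two intersection numbers are $D_\sigma$ and $D_\tau$.
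  As $w$ is general, the condition $w\in\alpha-\beta$ means that $(\sigma,\tau)=(B^+,B^-)$ for a crossing $B$.
  The index is $\ind(B)$ by Lemma~\ref{lem_gale}.
\end{proof}

The van Kampen--Flores theorem \cite[Thm~5.1.1]{Mat} says that for every continuous map
from the $k$-skeleton of a simplex with $2k+3$ vertices to $\RR^{2k}$, the images of some two disjoint faces meet.
We use it in the way the non-planarity of $K_5$ is used to bound the crossing numbers of complete graphs.

\begin{prop}\label{prop_covering}
  Every subset $C\subset[m]$ with $r-1$ elements is contained in a crossing.
\end{prop}

\begin{proof}
  The set $C^c$ has $2g+1$ elements. Let $\Delta$ be the $(g-1)$-skeleton of the simplex with these vertices.
  Map $\Delta$ to $N_\RR/\RR w$, linearly on each face, by sending $i$ to $v_i$.
  The image avoids the origin, because any $g$ of the $v_i$ together with $w$ are linearly independent.
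  Projecting radially, we get a map $\Delta\to S^{2g-2}$.
  Its image lies in finitely many great spheres of dimension $g-1<2g-2$,
  so it misses a point, and we may view the target as $\RR^{2g-2}$.

  By the van Kampen--Flores theorem there are disjoint sets $\sigma,\tau\subset C^c$ with at most $g$ elements each,
  and non-zero vectors $p\in\cone(\sigma)$ and $q\in\cone(\tau)$, such that $p-q=cw$ for some $c\in\RR$.
  By Proposition~\ref{prop_basic}(i) both cones belong to $\Sigma$.
  They have no common ray, so they meet only at the origin, and $c\ne0$.
  Swapping $\sigma$ and $\tau$ we may assume $c>0$.
  Since $w$ is general, the $v_i$ with $i\in\sigma\cup\tau$ span $N_\RR$.
  Thus $|\sigma|=|\tau|=g$, and $(\sigma\cup\tau)^c$ is a crossing containing $C$.
\end{proof}

\section{Simple abelian varieties}\label{sec_simple}

This section proves Theorem~\ref{thm_simple}. Its results are not used later.

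\subsection{Smooth targets}

\begin{proof}[Proof of Theorem~\ref{thm_simple}(a)]
  Choose $\sigma$ with $|\sigma|=g$ for which $D_\sigma$ is largest.
  By Proposition~\ref{prop_basic} there is a set $\tau$ with $g$ elements
  such that the $v_i$ with $i\in\sigma\cup\tau$ span $N_\RR$.
  Choose $w$ so that $(\sigma,\tau)=(B^+,B^-)$ for a crossing $B$.
  Propositions~\ref{prop_displacement} and~\ref{prop_basic}(ii) give
  $D_\sigma D_\tau\le[A]^2\le\binom mg D_\sigma$.
  By the Khovanskii--Teissier inequality \cite[Thm~1.6.1]{Laz} we have
  $D_\tau\ge\prod_{i\in\tau}(D_i^g)^{1/g}\ge g!$. Therefore
  \begin{equation}\label{equ_factorial}
     (g!)^2\le m(m-1)\cdots(m-g+1).
  \end{equation}
  Set $t=\lfloor g/2\rfloor$ and $P_t=(2t)!/(16^t\,t!)$.
  We bound $m$ using the fact that any $g$ of the $v_i$ are independent modulo $2$.

  If $g=2t$, the sums of $t$ distinct vectors $v_i$ are pairwise different in $N/2N$, so $\binom mt\le16^t$.
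  The right side of \eqref{equ_factorial} is at most $\bigl(t!\binom mt\bigr)^2$, hence $P_t\le1$.

  If $g=2t+1$, the same argument in $N/(2N+\ZZ v_m)$ gives $\binom{m-1}t\le2\cdot16^t$.
  Since $\binom{m-1}{t}\ge\bigl(\frac{m-1}{t}\bigr)^t$, we get $m\le32t+1<16g$.
  The right side of \eqref{equ_factorial} is at most $m\bigl(t!\binom{m-1}t\bigr)^2$, hence $g^2P_t^2\le4m<64g$.

  Thus $P_t<2$ whenever $g\ge24$.
  But $P_{12}>4$ and $P_{t+1}/P_t=(2t+1)/8$, so $g\le 23$.
\end{proof}

\subsection{Singular targets}\label{sec_singular}

A map to a singular toric variety need not be given by sections of line bundles in Cox coordinates.
Its vanishing orders along a prime divisor still define a point of $N$,
and one can modify the map by powers of the equation of that divisor.
These techniques come from \cite[\S4.5]{BB} and \cite{BK}.
We use them to deform the map, and then argue as in the classical study of secant varieties.

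Let $X$ be a smooth projective variety.
We say that a line bundle $L$ on $X$ \emph{separates pairs of $1$-jets}
if $H^0(L)\to L/\mathfrak m_x^2L\oplus L/\mathfrak m_y^2L$ is surjective for general $x,y\in X$.

\begin{prop}\label{prop_jets}
  Suppose $\ccO_X(E)$ separates pairs of $1$-jets for every prime divisor $E\subset X$, and $\dim X>0$.
  Then $X$ has no embedding in a toric variety of dimension at most $2\dim X$.
\end{prop}

\begin{proof}
  Let $\varphi\colon X\to Y$ be such an embedding.
  Passing to an orbit closure, we may assume that the image meets the torus $T$.
  For a prime divisor $E$ define $v_E\in N$ by $\langle u,v_E\rangle=\ord_E\varphi^*z^u$.
  Let $E_1,\dots,E_k$ be the prime divisors with $v_E\ne0$, and let $s_i\in H^0(\ccO_X(E_i))$ be their equations.
  Set $S=\prod H^0(\ccO_X(E_i))$ and $s=(s_1,\dots,s_k)$.
  Define a rational map $\Phi\colon X\times S\dashrightarrow Y$, $(x,t)\mapsto\varphi_t(x)$, by
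  \[
     \Phi^*z^u=\varphi^*z^u\cdot\prod_{i=1}^k(t_i/s_i)^{\langle u,v_{E_i}\rangle}.
  \]
  The divisor of this function is $\sum\langle u,v_{E_i}\rangle\mathcal E_i$,
  where $\mathcal E_i$ is given by $t_i(x)=0$.

  We claim that $\Phi$ is regular along $X\times\{s\}$.
  Let $x\in X$, let $\alpha$ be a cone whose affine chart contains $\varphi(x)$, and let $u\in\alpha^\vee\cap M$.
  Then $\varphi^*z^u$ is regular at $x$, so $\langle u,v_{E_i}\rangle\ge0$ whenever $x\in E_i$.
  Hence $\Phi^*z^u$ is regular at $(x,s)$, which proves the claim.
  Since $X$ is projective and $\varphi_s=\varphi$,
  the map $\varphi_t$ is an embedding for all $t$ in a Zariski open neighbourhood $S^\circ$ of $s$.

  Let $T'\subset T$ be the image of the homomorphism $(\CC^*)^k\to T$ given by the $v_{E_i}$.
  The characters trivial on $T'$ are constant on $X$.
  So after translating $\varphi$ we may assume that all the $\varphi_t$ are rational maps to $T'$.
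  Pick general $x,y\in X$.
  By assumption the $1$-jets of the functions $t_i/s_i$ at $x$ and $y$ can be prescribed freely.
  As $(\CC^*)^k\to T'$ is smooth and surjective, so can the $1$-jets of $\varphi_t$.
  Choose $t$ such that all $t_i(x)$ and $t_i(y)$ are non-zero, $\varphi_t(x)=\varphi_t(y)$,
  and the images of the two differentials span the tangent space of $T'$.
  This is possible because $\dim T'\le2\dim X$.
  By the implicit function theorem, $\varphi_{t'}$ has a double point for all $t'$ in a Euclidean neighbourhood of $t$.
  This neighbourhood meets $S^\circ$, a contradiction.
\end{proof}

The first half of the next proof is an argument of Nakamaye \cite{Nak}.

\begin{lemma}\label{lem_seshadri}
  An ample line bundle $L$ with $L^g>(2g^2+2g)^g$ on a simple abelian variety $A$ of dimension $g$ separates pairs of $1$-jets.
\end{lemma}

\begin{proof}
  We first show that the Seshadri constant of $L$ is at least $(L^g)^{1/g}/g$.
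  Otherwise there is an irreducible curve $C\ni0$ such that $\epsilon=L\cdot C/\mult_0C$ satisfies $g\epsilon<(L^g)^{1/g}$.
  For large $k$ a dimension count gives $D\in|kL|$ with $\mult_0D>gk\epsilon$.
  Let $x\in A$, and let $j$ be the multiplicity of $D$ at a general point of $x+C$.
  Some derivative of order $j$ of the equation of $D$ along invariant vector fields
  is a non-zero section of $kL|_{x+C}$.
  It vanishes to order at least $\mult_xD-j$ at $x$, so $j\ge\mult_xD-k\epsilon$.
  Applying this $g$ times, we see that $D$ contains the sum of $g$ copies of $C$.
  This sum is $A$ because $A$ is simple, a contradiction.

  So the Seshadri constant exceeds $2(g+1)$.
  Let $\pi$ be the blow-up of two distinct points, with exceptional divisors $F_1$ and $F_2$.
  Both classes $\pi^*L-2(g+1)F_i$ are nef and big, and so is their average.
  The Kawamata--Viehweg vanishing theorem gives $H^1(\pi^*L-2F_1-2F_2)=0$, which implies the lemma.
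\end{proof}

Every prime divisor on a simple abelian variety is ample.
Hence Proposition~\ref{prop_jets} and Lemma~\ref{lem_seshadri} prove Theorem~\ref{thm_simple}(b).

\section{Comparison with the projective space}\label{sec_comparison}

We return to the setting of Section~\ref{sec_prelim},
and assume that the $D_i$ generate a cyclic subgroup of $\NS(A)$.
Let $\theta$ be its ample generator.
\begin{itemize}
  \item We write $D_i\equiv a_i\theta$ and call the $a_i$ \emph{weights}.
        They are positive integers with no common factor, and we order them so that $a_1\le\dots\le a_m$.
        We abbreviate, for example, $(1,1,1,2,2)$ to $(1^3,2^2)$.
  \item We set $a_\sigma=\prod_{i\in\sigma}a_i$ and $b_i=a_i-1$.
        The $k$-th elementary symmetric polynomial is $e_k$.
  \item $d=\theta^g=g!\,\chi$, where $\chi$ is a positive integer.
  \item By \eqref{equ_divisor} there is a surjective homomorphism $\deg\colon\Lambda\to\ZZ$ with $\deg\lambda_i=a_i$.
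  \item An index $i$ is \emph{light} if $a_i=1$, and a basis is light if all its elements are.
        By Lemma~\ref{lem_independent}, at most $\chi$ light indices have the same class.
\end{itemize}
Let $I=[A]^2/d^2$. Propositions~\ref{prop_basic}(ii) and~\ref{prop_displacement} now read
\begin{equation}\label{equ_I}
   I=\frac{e_g(a)}{d}=\sum_{B\text{ crossing}}\ind(B)\,a_{B^c}.
\end{equation}

\subsection{Double points}

\begin{prop}\label{prop_test}
  There is an integer $\nu\ge0$ such that
  \begin{equation}\label{equ_test}
     2d\nu=\sum_{k=0}^g\gamma_k\,e_k(b),
     \qquad\text{where}\quad
     \gamma_k=\binom{2g+r-k}{g-k}-d\binom{g+r-1-k}{g-k}.
  \end{equation}
\end{prop}

\begin{proof}
  Let $f_1,\dots,f_m$ be general forms of degrees $a_1,\dots,a_m$ in $g+1$ variables.
  At most $g$ of them vanish at any point of $\PP^g$.
  So by Proposition~\ref{prop_basic}(i) they define a map $\CC^{g+1}\setminus\{0\}\to\widehat Y$.
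  It is equivariant for the homomorphism $\CC^*\to H$ dual to $\deg$,
  and descends to a morphism $\psi\colon\PP^g\to Y^\circ$, as in \cite{Cox}.
  Comparing the intersection numbers with all orbit closures of dimension $g$, we find $[A]=d\,\psi_*[\PP^g]$.
  Thus $(\psi_*[\PP^g])^2=I$.

  We claim that $\psi$ is unramified and has finitely many double points.
  Use the standard affine charts to lift points and tangent vectors of $\PP^g$ to $\CC^{g+1}$.
  Two points $x\ne y$ have the same image if and only if there is $h\in H$ with
  \[
     f_i(x)=\lambda_i(h)f_i(y)\quad\text{for all }i.
  \]
  For fixed $(x,y,h)$ this is one non-trivial linear condition on each $f_i$, so $m$ independent conditions in total.
  The triples depend on $2g+r=m$ parameters, so for general forms there are finitely many solutions.
  Similarly, $d\psi$ kills a non-zero tangent vector $\xi$ at $x$ if and only if there is $\eta$ in the Lie algebra of $H$ with
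  \[
     (df_i)_x(\xi)=d\lambda_i(\eta)f_i(x)\quad\text{for all }i.
  \]
  These are again $m$ independent linear conditions.
  Up to rescaling of $(\xi,\eta)$ there are only $m-1$ parameters, so for general forms there are no solutions.

  Hence the double point scheme of $\psi$ is a finite subscheme of $\PP^g\times\PP^g$ disjoint from the diagonal.
  The exchange of factors acts freely on it, so its length is an even number $2\nu$.
  By the double point formula \cite[Thm~9.3]{Ful}, this length is
  $(\psi_*[\PP^g])^2$ minus the term of degree $g$ in $c(\psi^*T_Y)/c(T_{\PP^g})$.
  If $t$ is the hyperplane class, the latter quotient is
  \[
     \frac{\prod_i(1+t+b_it)}{(1+t)^{g+1}}=\sum_k e_k(b)\,t^k(1+t)^{g+r-1-k}.
  \]
  Therefore $2\nu=I-\sum_{k=0}^g\binom{g+r-1-k}{g-k}e_k(b)$.
  Multiply by $d$ and use $dI=e_g(a)=\sum_{k=0}^g\binom{2g+r-k}{g-k}e_k(b)$.
\end{proof}

\begin{cor}\label{cor_degree}
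  $\displaystyle d\le q(g,r):=\prod_{j=1}^g\frac{g+r+j}{r-1+j}$.
\end{cor}

\begin{proof}
  The ratio of the two binomial coefficients in $\gamma_k$ is the product of the first $g-k$ factors of $q(g,r)$.
  All the factors exceed $1$. So if $d>q(g,r)$, then all the $\gamma_k$ are negative, contrary to \eqref{equ_test}.
\end{proof}

\subsection{Lower bounds from crossings}

The next two lemmas will dispose of the remaining solutions of \eqref{equ_test}.
For a basis $B$ put $\kappa(B)=a_m$ if $m\in B$, and $\kappa(B)=\sum_{j\in B}a_j$ otherwise. Set
\[
   K=\max\{a_m,\ a_{m-r}+\dots+a_{m-1}\},
   \qquad
   \beta=\frac{a_m}{K}\,e_{2g}(a_1,\dots,a_{m-1}).
\]
Then $\kappa(B)\le K$, so the \emph{excess}
\[
   \varepsilon(B)=\Bigl(\ind(B)-\frac{\kappa(B)}K\Bigr)a_{B^c}
\]
of every basis is non-negative.

\begin{lemma}\label{lem_lower}
  $I\ge\beta+\varepsilon(B_0)$ for every basis $B_0$.
\end{lemma}

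\begin{proof}
  Choose $w$ so that $B_0$ is a crossing.
  Let $C$ run over the subsets of $[m-1]$ with $r-1$ elements.
  For every basis $B$ we have $\kappa(B)a_{B^c}=\sum_{C\subset B}a_{C^c}$.
  So \eqref{equ_I} and Proposition~\ref{prop_covering} give
  \[
     I=\sum_{B\text{ crossing}}\Bigl(\varepsilon(B)+\frac1K\sum_{C\subset B}a_{C^c}\Bigr)
      \ge\varepsilon(B_0)+\frac1K\sum_Ca_{C^c}=\varepsilon(B_0)+\beta. \qedhere
  \]
\end{proof}

\begin{lemma}\label{lem_index}
  Suppose $\Lambda$ is torsion free and $2\le r\le4$.
  Suppose there are at least $m-g$ light indices, with at least $2r-1$ distinct classes.
  Then there is a light basis $B_0$ with $\ind(B_0)\ge2$.
\end{lemma}

\begin{proof}
  There is a light basis by Lemma~\ref{lem_gale}.
  Suppose all light bases have index one, and write the other light classes in coordinates with respect to one of them.
  All minors of the resulting matrix are $0$ or $\pm1$.
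  The coordinates of each class sum to $1$.
  As $r\le 4$, a light class outside the basis has exactly three non-zero coordinates.

  Since no $2\times2$ minor is $\pm2$, any two such vectors agree up to one overall sign on their common support.
  In particular distinct ones have distinct supports.
  So there are none if $r=2$, and at most one if $r=3$.
  If $r=4$ and there are three, then up to signs and the order of coordinates they are
  $(0,y,z,1)$, $(x,0,z,1)$ and $(x,y,0,1)$ with $x,y,z=\pm1$.
  The first three coordinates then give a minor $2xyz=\pm2$, which is impossible.
  In each case there are at most $2r-2$ distinct light classes, a contradiction.
\end{proof}

\section{Classification of embeddings}\label{sec_classification}

We keep the notation of Section~\ref{sec_comparison}.
By Lemma~\ref{lem_roots}, the essential case of Theorem~\ref{thm_main} is the following.

\begin{thm}\label{thm_torsion_free}
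  If $\Lambda$ is torsion free, then $g=2$, $a=(1^5)$ and $\chi=5$.
\end{thm}

We prove this first for $r=1$, and then show that $r\ge2$ is impossible.
In \S\ref{sec_general} we allow torsion and construct the examples.

\subsection{Class group of rank one}

Here $\deg\colon\Lambda\to\ZZ$ is an isomorphism, so $\ind(\{j\})=a_j$.
By \eqref{equ_I} we have $I\ge a_1\cdots a_m$, that is
\[
   d\le e_{g+1}(1/a_1,\dots,1/a_{2g+1}).
\]
All light indices have the same class, so there are at most $c=\min\{\chi,2g+1\}$ of them.
The other weights are at least $2$. Maclaurin's inequality gives
\begin{equation}\label{equ_rank_one}
   g!\,c\le d\le\binom{2g+1}{g}\Bigl(\frac{2g+1+c}{4g+2}\Bigr)^{g+1}.
\end{equation}

Suppose $g\ge3$. Then $\binom{2g+1}g\le35\cdot4^{g-3}$ and $g!\ge6\cdot4^{g-3}$.
So $g!\,c$ exceeds the right side for $c=2g+1$.
It also does for $c=1$, because $\bigl(\frac{g+1}{2g+1}\bigr)^{g+1}\le(\frac47)^4<\frac19$.
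The right side is convex in $c$, so \eqref{equ_rank_one} fails for all $1\le c\le2g+1$.

Thus $g=2$, and $2c\le(5+c)^3/100$ forces $c=1$ or $c=5$.
If $c=1$, then $d=2$ and at most one weight is $1$.
By Lemma~\ref{lem_gale} at most two weights are even.
Hence $e_3(1/a_1,\dots,1/a_5)<e_3(1,\frac12,\frac12,\frac12,\frac12)=2$, a contradiction.
If $c=5$, then $10\le d\le e_3(1/a_1,\dots,1/a_5)\le10$. So $a=(1^5)$ and $\chi=5$.

\subsection{Class group of higher rank}

Suppose $r\ge2$. The bound $q(g,r)$ of Corollary~\ref{cor_degree} decreases with $r$, and
\[
\begin{array}{llll}
  q(2,2)=5, & q(3,2)=14, & q(4,2)=42, & q(5,2)=132,\\
  q(2,3)<4, & q(3,3)<12, & q(4,3)<24, & q(5,3)<120,\\
  q(2,7)<2, & q(3,5)<6. &&
\end{array}
\]
Moreover $q(6,2)=429<6!$ and $q(g+1,2)<4q(g,2)$, so $g\le5$.
Since $g!$ divides $d$, only the following triples $(g,r,d)$ remain.
\[
\begin{array}{c|l||c|l}
 (g,r,d) & \gamma_0,\gamma_1,\dots & (g,r,d) & \gamma_0,\gamma_1,\dots\\ \hline
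 (2,2,2) & 9,\,1,\,-1  & (3,2,6)   & 32,\,3,\,-6,\,-5\\
 (2,3,2) & 9,\,0,\,-1  & (3,3,6)   & 24,\,-8,\,-11,\,-5\\
 (2,4,2) & 8,\,-1,\,-1 & (3,4,6)   & 0,\,-24,\,-16,\,-5\\
 (2,5,2) & 6,\,-2,\,-1 & (3,2,12)  & 8,\,-15,\,-18,\,-11\\
 (2,6,2) & 3,\,-3,\,-1 & (4,2,24)  & 90,\,-12,\,-44,\,-41,\,-23\\
 (2,2,4) & 3,\,-3,\,-3 & (5,2,120) & 72,\,-270,\,-360,\,-324,\,-232,\,-119
\end{array}
\]
By Proposition~\ref{prop_test} the number $\Gamma=\sum\gamma_ke_k(b)$ is a non-negative multiple of $2d$.
Below we write $e_k$ for $e_k(b)$, and list only the non-zero entries of $b$.

\begin{lemma}\label{lem_first_cases}
  The triples $(3,2,12)$, $(5,2,120)$, $(4,2,24)$, $(3,2,6)$ and $(2,2,2)$ do not occur.
\end{lemma}

\begin{proof}
  For the first two triples, $\Gamma\ge0$ forces $b=0$, and then $0<\Gamma<2d$.

  For $(4,2,24)$, if $e_3=0$ then $\Gamma\equiv2\pmod 4$. If $e_3>0$, then $e_2\ge3$ and $\Gamma<0$.

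  For $(3,2,6)$, reduction modulo $3$ gives $e_3\equiv1\pmod3$.
  So at least three $b_i$ are non-zero, and therefore $e_2\ge e_1$.
  If $e_3=1$, then $b=(1,1,1)$ and $\Gamma=18$ is not divisible by $12$.
  Otherwise $e_3\ge4$ and $e_2\ge5$, so $\Gamma\le32-3e_2-5e_3<0$.

  For $(2,2,2)$ we have $m=6$, $\chi=1$ and $\Gamma=9+e_1-e_2$.
  Let $s$ be the number of light indices.
  Suppose $s\le2$. Then $\Gamma$ drops whenever some $b_i$ is increased.
  It is non-negative only for
  \[
     b=(1,1,1,x)\text{ with }x\le4,\quad (1,1,2,2),\quad (1^4,2),\quad (1^5),\quad (1^6),
  \]
  with values $9-2x$, $2$, $1$, $4$ and $0$.
  Only the last two are divisible by $4$. But in these cases four weights are even, contrary to Lemma~\ref{lem_gale}.

  Suppose $s\ge3$. The light classes are distinct lattice points on the line $\deg=1$,
  so some light basis has index at least $s-1$.
  Making it a crossing, we get $e_2(a)/a_{[6]}\ge2s-2$ from \eqref{equ_I}.
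  The left side decreases in each weight.
  It equals $\frac{10}3$, $\frac{16}3$ and $\frac{15}2$ for $a=(1^3,2^2,3)$, $(1^4,2,3)$ and $(1^5,4)$,
  and each of these values is too small.
  This leaves $a=(1^3,2^3)$, $(1^4,2^2)$, $(1^5,2)$, $(1^5,3)$ and $(1^6)$.
  For these $\Gamma=9,10,10,11,9$, which is never divisible by $4$.
\end{proof}

For the other seven triples the condition on $\Gamma$ has the following solutions.
\[
\begin{array}{c|l|l}
 (g,r,d) & \text{condition} & \text{weights } a\\ \hline
 (2,2,4) & e_1+e_2=1 & (1^5,2)\\
 (2,3,2) & e_2\in\{1,5,9\} & (1^5,2^2),\ (1^5,2,6),\ (1^5,2,10),\ (1^5,4^2),\\
         &                 & (1^4,2^2,3),\ (1^4,2^2,5),\ (1^3,2^3,3)\\
 (2,4,2) & e_1+e_2\in\{0,4,8\} & (1^8),\ (1^7,5),\ (1^7,9),\ (1^6,3^2)\\
 (2,5,2) & 2e_1+e_2\in\{2,6\} & (1^8,2),\ (1^8,4)\\
 (2,6,2) & 3e_1+e_2=3 & (1^9,2)\\
 (3,3,6) & 8e_1+11e_2+5e_3\in\{0,12,24\} & (1^9),\ (1^8,4)\\
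 (3,4,6) & e_1=0 & (1^{10})
\end{array}
\]
In each of these eighteen cases we show that the sum over crossings in \eqref{equ_I} is larger than $e_g(a)/d$.

\begin{lemma}\label{lem_heavy}
  The fifteen cases with $a_m>1$ do not occur.
\end{lemma}

\begin{proof}
  We apply Lemma~\ref{lem_lower}.
  The last column below is a lower bound for the excess of a suitable basis $B_0$.
  \[
  \begin{array}{c|l|c|c|c|c}
   (g,r,d) & a & I=e_g(a)/d & K & \beta & \varepsilon(B_0)\\ \hline
   (2,2,4) & (1^5,2)     & 5  & 2  & 5    & 2\\
   (3,3,6) & (1^8,4)     & 28 & 4  & 28   & 5\\
   (2,3,2) & (1^5,2^2)   & 17 & 4  & 25/2 & 5\\
   (2,3,2) & (1^5,2,6)   & 31 & 6  & 25   & 18\\
   (2,3,2) & (1^5,2,10)  & 45 & 10 & 25   & 34\\
   (2,3,2) & (1^5,4^2)   & 33 & 6  & 30   & 24\\
   (2,4,2) & (1^7,9)     & 42 & 9  & 35   & 14\\ \hline
   (2,3,2) & (1^4,2^2,3) & 25 & 5  & 123/5& 4/5\\ \hline
   (2,3,2) & (1^4,2^2,5) & 33 & 5  & 41   & 0\\
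   (2,3,2) & (1^3,2^3,3) & 30 & 6  & 33   & 0\\
   (2,4,2) & (1^7,5)     & 28 & 5  & 35   & 0\\
   (2,4,2) & (1^6,3^2)   & 30 & 6  & 75/2 & 0\\
   (2,5,2) & (1^8,2)     & 22 & 5  & 28   & 0\\
   (2,5,2) & (1^8,4)     & 30 & 5  & 56   & 0\\
   (2,6,2) & (1^9,2)     & 27 & 6  & 42   & 0
  \end{array}
  \]
  In the first row $\chi=2$, so there are at least three distinct light classes.
  In all other rows $\chi=1$, so the light classes are pairwise distinct.
  Thus Lemma~\ref{lem_index} applies to the first seven rows,
  and gives a basis with $\varepsilon(B_0)\ge(2-r/K)\,a_{[m]}$.
  In the eighth row, Proposition~\ref{prop_covering} gives a basis $B_0$ containing $\{1,7\}$.
  Its complement contains an index of weight $2$, so $\varepsilon(B_0)\ge(1-\frac35)\cdot2$.
  In the remaining rows take any basis.
  In every row $\beta+\varepsilon(B_0)>I$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_light}
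  The three cases with $a_m=1$ do not occur.
\end{lemma}

\begin{proof}
  Now $I$ is the sum of the indices of the crossings.
  By Proposition~\ref{prop_covering} there are at least $\frac1r\binom m{r-1}$ crossings.

  For $(3,4,6)$ we have $I=20$, but there are at least $30$ crossings.

  For $(2,4,2)$ we have $I=14$, and there are at least $14$ crossings.
  By Lemma~\ref{lem_index} we may choose $w$ so that one of them has index at least $2$, so $I\ge 15$.

  For $(3,3,6)$ we have $m=9$ and $I=14$.
  The elements of degree one in $\Lambda\simeq\ZZ^3$ fall into four residue classes modulo $2\Lambda$.
  Any six of the $\lambda_i$ generate $\Lambda$, so two residue classes together contain at most five of them.
  Hence every residue class contains at least two.
  Thus for each $i$ there is $j\ne i$ with $\lambda_i-\lambda_j\in2\Lambda$.
  By Proposition~\ref{prop_covering} the index $i$ lies in at least four crossings, and one of them contains $j$.
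  That crossing has even index.
  Summing over $i$ we get $3I\ge9\cdot5$, so $I\ge 15$.
\end{proof}

Lemmas~\ref{lem_first_cases}, \ref{lem_heavy} and~\ref{lem_light} exclude $r\ge2$,
and Theorem~\ref{thm_torsion_free} is proved.

\subsection{Class group with torsion}\label{sec_general}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
  By Proposition~\ref{prop_basic}(ii), the smallest orbit closure containing $A$ has dimension $2g$, so it is the whole of $Y$.
  It is therefore enough to identify $Y^\circ$:
  its intersection with the original, possibly incomplete, variety is the required neighbourhood.

  Consider $A'\subset Y'$ and $G$ as in Lemma~\ref{lem_roots}.
  The embedding of $A'$ has the same weights as that of $A$, and $\chi$ is replaced with $|G|\,\chi$.
  By Theorem~\ref{thm_torsion_free} we have $g=2$, $a=(1^5)$ and $|G|\,\chi=5$.
  Thus $v_1,\dots,v_5$ generate $N'$ and their sum is zero.
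  So $Y'$ is an invariant open subset of $\PP^4$, and $A'$ is a Horrocks--Mumford surface.

  If $G$ is trivial, we are done. Otherwise $G\simeq\mu_5$ and $\chi=1$, so $\theta$ is a principal polarisation.
  The group $G$ acts diagonally on $\PP^4$, and $Y^\circ=Y'/G$.
  By Lemma~\ref{lem_independent} the classes $\lambda_1,\dots,\lambda_5\in\Lambda$ are distinct.
  This means that no ratio of two coordinates is $G$-invariant.
  So $G$ acts through all five characters, and $Y^\circ$ is an invariant open subset of $\PP^4/\mu_5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
  The variety $A$ always embeds in $\PP^{2g+1}$.
  Suppose it embeds in a smooth toric variety of smaller dimension.
  By Theorem~\ref{thm_main} that dimension is $4$, and $A$ is a surface with a polarisation of type $(1,1)$ or $(1,5)$.
  Such a class is primitive, so it generates $\NS(A)$.

  For the converse, recall that a line bundle of type $(1,5)$ on an abelian surface without elliptic curves is very ample
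  \cite{Ram}, \cite[\S10.4]{BL}. This settles the type $(1,5)$.

  Let $\Theta$ be a line bundle of type $(1,1)$ on $A$, and let $P\in\Pic^0(A)$ have order $5$.
  Let $\pi\colon A'\to A$ be the \'etale $\mu_5$-cover defined by $P$.
  Then $\pi^*\Theta$ has type $(1,5)$ and embeds $A'$ in $\PP^4$. In the decomposition
  \[
     H^0(A',\pi^*\Theta)=\bigoplus_{j=0}^4H^0(A,\Theta\otimes P^j)
  \]
  into eigenspaces, each summand has dimension one.
  So $\mu_5$ acts on $\PP^4$ as in the introduction, and $A=A'/\mu_5$ embeds in $\PP^4/\mu_5$.
  The action on $\PP^4$ is free away from the five coordinate points.
  These points are fixed, while $\mu_5$ acts on $A'$ by translations, so $A'$ avoids them.
  Hence $A$ lies in the smooth locus of $\PP^4/\mu_5$.
  It therefore embeds in a projective toric resolution which is an isomorphism over that locus.
\end{proof}

\end{document}
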